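\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sym}{Sym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\bew}{\noindent\underline{Proof.}\ }
\newcommand{\eb}{\hfill$\square$\smallskip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}

\begin{document}
\begin{center}
{\Large\bf Almost extremal vertex operator algebras\\ of central charge 56 and 80.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\sc Abstract.}
{\small
A holomorphic vertex operator algebra of central charge 80 is constructed
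that has no primary field of weight 1 or 2 and exactly one of weight 3.
A second construction, in central charge 56, has no primary field of weight 1
and at most two of weight 2.
Both are orbifolds by soluble groups built from codes.
The existence of extremal vertex operator algebras with these central charges
is not decided.
}

\section{Introduction.}

All vertex operator algebras (VOAs) $V=\bigoplus_{n\ge0}V_n$ considered here are simple,
rational, $C_2$-cofinite, self-contragredient and of CFT type.
One calls $V$ {\sf holomorphic} if it is its own only irreducible module.
The central charge $c$ is then a multiple of 8.
The {\sf minimal weight} of $V$ is the least positive weight of a Virasoro primary vector.
H\"ohn \cite{Hoehn} showed that it is at most $\lfloor c/24\rfloor+1$
and called $V$ {\sf extremal} if equality holds.
Let $\ell(V)$ be the dimension of the space spanned by the primary vectors of weights
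$1,\ldots,\lfloor c/24\rfloor$, so that $V$ is extremal if and only if $\ell(V)=0$.

Extremal examples for $c\le 40$ are given in \cite{Hoehn}.
The existence problem for larger $c$ became prominent through Witten's work on
three-dimensional gravity \cite{Witten}.
The classical candidates are the orbifolds by $-1$ of the VOAs of
extremal even unimodular lattices, such as the 80-dimensional lattices of \cite{BN}.
They have $\ell=1595$ for $c=56$ and $\ell=6399$ for $c=80$.
The closest earlier work is that of Gem\"unden and Keller \cite{GK}, who
obtained small values of $\ell$ for $c=48$ and $c=72$ from non-abelian orbifolds
of extremal lattices.
We treat $c=56$ and $c=80$.

\begin{theorem}\label{main}
(a) There is a holomorphic VOA $W$ of central charge $80$ with
$W_1=0$, $\dim W_2=1$ and $\dim W_3=2$. It has minimal weight $3$ and $\ell(W)=1$. \\
(b) There is a holomorphic VOA $W'$ of central charge $56$ with
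$W'_1=0$ and $\dim W'_2\le 3$. So $\ell(W')\le 2$.
\end{theorem}

This falls short of a solution of the existence problem:
$W$ misses extremality by one vector, and we do not expect $W'$ to be extremal.

Neither construction starts from an extremal lattice, and no computer is needed.
For (a) a code and its dual are placed on the two halves of a polarised quadratic space.
For lattices this is the construction of Quebbemann \cite{Queb} that was used in
\cite{BN} and \cite{Nebe}.
Shimakura \cite{Sh2} used the quadratic space of modules of $V_{\sqrt2E_8}^+$
in the same way to build the moonshine module.
For (b) we use a code over the Heisenberg subgroup of $\SU(3)$.
The constructions are given in Section \ref{Con}.
Section \ref{Untw} determines the invariants of small weight, and Section \ref{Tw}
treats the twisted sectors.

\section{Two constructions with codes.}\label{Con}

For an automorphism $g$ of finite order of a holomorphic VOA $V$ let $V(g)$ be the
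unique irreducible $g$-twisted module and $\rho(g)$ its lowest weight.
We use the following known results.
They assume that all irreducible twisted modules other than $V$ have positive lowest weight.
This holds in all our applications, because the weights
that occur are weights of twisted modules of lattice VOAs.

\begin{theorem}\label{orb}
Let $G$ be a finite soluble group of automorphisms of a VOA $V$. \\
(a) (\cite{CM}, \cite{DRX}) $V^G$ is again rational and $C_2$-cofinite.
Every irreducible $V^G$-module occurs in a $g$-twisted $V$-module for some $g\in G$,
and it determines the conjugacy class of $g$. \\
(b) (\cite{DNR}, \cite{EMS}) If $V$ is holomorphic, then the module category of $V^G$
is that of the double of $G$ twisted by a class $\alpha\in H^3(G,\C^*)$, the {\sf anomaly}.
It is compatible with restriction to subgroups and with conjugation in $\Aut(V)$.
If $g$ has order $n$, then the weights of $V(g)$ lie in
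$\rho(g)+\frac1n\Z\subset\frac1{n^2}\Z$, and $\alpha$ is trivial on $\langle g\rangle$
if and only if $\rho(g)\in\frac1n\Z$. \\
(c) (\cite{EG}) If $\alpha$ is trivial, then the projective actions of the centralisers
$C_G(g)$ on $V(g)$ lift to linear actions such that
$$V/G:=\bigoplus_{[g]}V(g)^{C_G(g)}$$
is a holomorphic VOA. The sum is over the conjugacy classes of $G$, and the summand
for $g=1$ is $V^G$.
\end{theorem}

The anomaly is trivial as soon as it is trivial on all Sylow subgroups.

\begin{rem}\label{facts}
(a) Let $A$ be elementary abelian of order $2^k$.
Then $H^3(A,\C^*)$ has rank $k+\binom k2+\binom k3$ and is generated by the cocycles
$(-1)^{x\cup y\cup z}$ with $x,y,z\in\Hom(A,\F_2)$.
So restriction to the subgroups $\langle a\rangle$ identifies it with the space of
polynomial functions $A\to\F_2$ of degree $\le3$ that vanish at $0$. \\
(b) (\cite{BDM}) Let $B$ be a VOA of central charge $c$.
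Assume that $g$ permutes the factors of $B^{\otimes k}$ cyclically and that $g^k$
acts on the first factor as $b$.
Then $g$-twisted modules correspond to $b$-twisted $B$-modules, and weight $h$ becomes
$$\frac hk+\frac{c(k^2-1)}{24k}.$$
\end{rem}

\subsection{Central charge 80.}

Let $K=\sqrt2E_8$ and $U=V_K^+$. This VOA has central charge 8, and
$\dim U_n=1,0,156,1024$ for $n=0,1,2,3$.
The following facts are from \cite{Griess}, \cite{Sh1}, \cite{Sh2}.
The irreducible $U$-modules $U(r)$ are simple currents and form a
10-dimensional quadratic space $(R,q)$ of plus type over $\F_2$.
For $r\neq0$ the lowest weight of $U(r)$ is $\frac12$ if $q(r)=1$ and $1$ if $q(r)=0$.
The natural map $\Aut(U)\to O(R,q)$ is an isomorphism.
A totally singular subspace $M\le R^n$ defines a simple current extension
$\bigoplus_{r\in M}U(r)$ of $U^{\otimes n}$, which is holomorphic if $M$ is maximal.
An automorphism of $U^{\otimes n}$ that stabilises $M$ lifts to this extension, uniquely up to
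$\Hom(M,\pm1)$.

Put $F=\F_{32}=\F_2[\gamma]$ with $\gamma^5=\gamma^2+1$ and identify
$R=F\times F$ with $q(x,y)=\Tr(xy)$. The maps
$$h_p(x,y)=(x,\,y+px^2+(px)^{16}),\quad m(x,y)=(\gamma x,\gamma^{-1}y),\quad f(x,y)=(x^2,y^2)$$
are isometries. We have $mh_pm^{-1}=h_{p\gamma^{-3}}$, so
$H=\{h_p\mid p\in F\}\cong2^5$ and $m$ generate a Frobenius group $H\langle m\rangle$.

Index ten coordinates by $(j,i)\in\Z/5\Z\times\F_2$ and put
$d_j=\gamma^{-2^j}$, $a_j=\gamma^{2^j}$.

\begin{definition}
Let $\Phi\le F^{10}$ be the code spanned by
$${\bf 1}=(1)_{j,i},\qquad {\bf d}=(d_j)_{j,i},\qquad {\bf a}=(a_j+id_j)_{j,i}.$$
Put $M=\Phi\times\Phi^\perp\le R^{10}$ and $X=\bigoplus_{r\in M}U(r)$.
\end{definition}

The space $M$ is maximal totally singular, so $X$ is holomorphic of central charge 80.

\begin{lemma}\label{Phi}
$\Phi$ has minimum distance $8$ and $\Phi^\perp$ has minimum distance $4$.
Moreover $\sum x_{j,i}\,y_{j,i}^2=0$ for all $x,y\in\Phi$.
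\end{lemma}

\bew
For the first claim we show that no three of the ten points $(d_j,a_j+id_j)$ are collinear.
This is clear if two of them have the same $j$.
For distinct $j,k,l$ the determinant in question is
$$\Delta=a_j(d_k+d_l)+a_k(d_j+d_l)+a_l(d_j+d_k)$$
plus a subsum of $d_j(d_k+d_l)$, $d_k(d_j+d_l)$, $d_l(d_j+d_k)$.
These three terms add up to 0, so $\Delta$ has to differ from 0 and from each of them.
Up to the Frobenius automorphism there are two cases:
$$\begin{array}{|c|c|c|}\hline
j,k,l&\Delta&\mbox{the three terms}\\\hline
0,1,2&\gamma^{18}&1,\ \gamma^{23},\ \gamma^{12}\\
0,1,3&\gamma^{29}&\gamma^{18},\ \gamma^{12},\ \gamma^{8}\\\hline
\end{array}$$
It is enough to check the second claim on ordered pairs of basis vectors, where it follows from
$\Tr(\gamma)=\Tr(\gamma^{-1})=\Tr(\gamma^{-3})=0$.
\eb

Let $H$ and $m$ act diagonally on $U^{\otimes10}$.
Let $t$ be the permutation $i\mapsto i+1$, and let $\sigma$ be the permutation $j\mapsto j+1$
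composed with the diagonal action of $f$. These generate a soluble group
$$G=\langle H,m,t,\sigma\rangle\cong((2^5{:}31)\times2){:}5 .$$
It stabilises $M$. Indeed $\sigma$ fixes the three basis vectors of $\Phi$,
the map $t$ sends ${\bf a}$ to ${\bf a}+{\bf d}$, and $H$ stabilises $M$ by Lemma \ref{Phi}.

The extension $E=\bigoplus_{y\in F}U(0,y)$ of $U$ is holomorphic of central charge 8,
hence $E\cong V_{E_8}$ by \cite{DM}.
The additive group $Z$ of $F$ acts on it, $z$ acting on $U(0,y)$ as $(-1)^{\Tr(zy)}$, and $E^Z=U$.
We have $E(z)=\bigoplus_yU(z,y)$, so $\rho(z)=\frac12$ for $z\ne0$.
Regard $\Phi$ as a subgroup of $Z^{10}$ and put
$$X_0=(E^{\otimes10})^\Phi=\bigoplus_{y\in\Phi^\perp}U(0,y)\subset X .$$

\begin{proposition}\label{lift}
The action of $G$ on $U^{\otimes10}$ lifts to an action on $X$.
On $X_0$ it is induced by a group $\Gamma\le\Aut(E^{\otimes10})$ with $\Gamma/\Phi=G$.
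\end{proposition}

\bew
An element of $G$ is a permutation times the diagonal action of some $k\in O(R,q)$
that stabilises $0\times F$.
Lift $k$ to $\hat k\in\Aut(E)$ and use the same lift in all ten factors.
Since ${\bf 1}\in\Phi$, the resulting automorphism of $X_0$ does not depend on $\hat k$.
So $G$ acts on $X_0$, and these lifts together with $\Phi$ generate $\Gamma$.

The automorphisms of $X$ that induce these maps on $X_0$ form an extension of $G$ by
$\Phi^*=\Hom(\Phi,\pm1)$.
The group $H$ acts trivially on $\Phi^*$, and the eigenvalues of $m$ on $\Phi^*$ are conjugates of
$\gamma^{-1}$.
On $H^n(H,\F_2)=\Sym^n(H^*)$ with $n\le2$ they are conjugates of
$1,\gamma^3,\gamma^9,\gamma^{15}$, and none of these is conjugate to $\gamma$.
Hence $H^n(H\langle m\rangle,\Phi^*)=0$ for $n\le2$.
As $H\langle m\rangle$ is normal in $G$, also $H^2(G,\Phi^*)=0$ and the extension splits.
\eb

We show in Section \ref{Tw80} that the anomaly of this action is trivial,
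and we put $W=X/G$.

\subsection{Central charge 56.}

Write $\F_8=\F_2[\beta]$ with $\beta^3=\beta+1$ and put $\chi(x)=(-1)^{\Tr x}\in\F_3$,
$$P=\{\beta,\beta^2,\beta^4\},\qquad Q=\{\beta^3,\beta^6,\beta^5\}.$$
Then $P$ consists of the non-zero elements of trace 0 and $\{1\}\cup Q$ of those of trace 1.
The set $Q$ is a basis of $\F_8$, and both $P$ and $Q$ are planar difference sets in $\F_8^*$.

The group $T=\mathrm{AGL}_1(8)=2^3{:}7$ is transitive on the 28 two-element subsets of $\F_8$,
which we call {\sf blocks}.
The block $\{u,u+z\}$ has {\sf direction} $z$ and the two labels $(z,u)$ and $(z,u+z)$.
Each direction has four blocks. Fix one label for each block.
This identifies $\F_3^{28}$ with the space of functions satisfying $w(z,u+z)=-w(z,u)$.
Every such function has a unique expansion
$$w(z,u)=\sum_{\nu:\,\Tr(\nu z)=1}w_\nu(\nu z)\,\chi(\nu u),$$
where the seven vectors $w_\nu\in\F_3^4$ are indexed by $(1,\beta^3,\beta^6,\beta^5)$.
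The map $w\mapsto(w_\nu)_\nu$ preserves the standard inner product.

\begin{definition}
Let $C\le\F_3^{28}$ consist of those $w$ for which every $w_\nu$ lies in the tetracode
$\langle(1,1,0,-1),(1,-1,1,0)\rangle$.
\end{definition}

\begin{lemma}\label{C}
$C$ is a $T$-invariant self-dual code of minimum distance $\ge9$.
\end{lemma}

\bew
Only the distance needs a proof. Let $w\in C$ have $s>0$ non-zero components $w_\nu$.
For a direction $z$ let $e_z$ be the number of non-zero terms in the expansion of $w(z,\cdot)$.
Then $\sum e_z=3s$.
The weight of $w$ on the four blocks of direction $z$ is $0,4,2,3$ if $e_z=0,1,2,3$,
and it is at least 1 if $e_z=4$.
If $f_k$ directions have $e_z=k$, then $w$ therefore has weight at least $3(s+f_1-f_4)$.

For $s=1$ we have $f_1=3$, and for $s=2$ we have $f_1\ge2$.
The equation $e_z=4$ requires that all $\nu$ with $w_\nu=0$ lie in $z^{-1}P$.
So $f_4=0$ for $s\le3$, $f_4\le1$ for $s=4,5$, and $f_4\le3$ for $s=6$.
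For $s=7$ either $f_4\le4$, or $f_4=5$ and $f_1=1$.
In all cases $s+f_1-f_4\ge3$.
\eb

Let $L\supset A_2^{28}$ be the even unimodular lattice with glue code $C$ and put $B=V_{A_2}$.
Vectors of $L$ outside $A_2^{28}$ have norm $\ge6$, so
$V_L$ and $B^{\otimes28}$ agree in weights $\le2$.
The group $\SU(3)^{28}$ acts on $V_L$.
With $\zeta=e^{2\pi i/3}$, the central element $\zeta^w$ acts trivially for $w\in C^\perp=C$.

Complex conjugation on $\SU(3)$ gives an involution $\theta$ of $B$, which lifts $-1$.
Let $T$ act on $B^{\otimes28}$ by permuting the factors, applying $\theta$ whenever a
chosen label is mapped to a label that was not chosen.
As $C$ is $T$-invariant and $|T|$ is prime to 3, this lifts to an action of $T$ on $V_L$.

Let $\xi\in\SU(3)$ be the cyclic permutation matrix and $\eta=\mathrm{diag}(1,\zeta,\zeta^2)$, with
$\eta\xi=\zeta\xi\eta$. For $a,b\in\F_3$ put $D(a,b)=\zeta^{2ab}\xi^a\eta^b$. Then
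$$D(a,b)D(a',b')=\zeta^{ab'-a'b}D(a+a',b+b'),\qquad \theta(D(a,b))=D(a,-b).$$
For $n=(n_\lambda)_{\lambda\in\F_8^*}\in N:=\F_3^7$ define
$$a_n(z,u)=\sum_{\lambda z\in P}n_\lambda\chi(\lambda u),\qquad
b_n(z,u)=\sum_{\lambda z\in Q}n_\lambda\chi(\lambda u),$$
and let $D(n)\in\SU(3)^{28}$ have the components $D(a_n(z,u),b_n(z,u))$.

\begin{proposition}
The map $n\mapsto D(n)$ is an action of $N$ on $V_L$, and it is normalised by $T$.
\end{proposition}

\bew
We need that $a_nb_{n'}-a_{n'}b_n\in C$.
It suffices to check this for the basis vectors with indices $\lambda\ne\mu$, and
by symmetry we may assume $\lambda+\mu=1$.
Then only the component $\nu=1$ is non-zero.
For $\lambda=\beta,\beta^2,\beta^4$ it equals $(1,1,0,-1)$, $(1,-1,1,0)$, $(1,0,-1,1)$,
and these three vectors lie in the tetracode.

Changing the label of a block fixes $a_n$ and negates $b_n$, as $\theta$ does.
So the translation by $v$ acts on $N$ by $n_\lambda\mapsto\chi(\lambda v)n_\lambda$,
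and the multiplications permute the $n_\lambda$.
\eb

We put $G'=N{:}T\cong3^7{:}(2^3{:}7)$.
In Section \ref{Tw56} we show that its anomaly is trivial, and we put $W'=V_L/G'$.

\section{The invariants of weight 2 and 3.}\label{Untw}

We say that $h\in O(R,q)$ has {\sf type} $k$ if $h^2=1$ and $(1+h)R$ is totally singular of
dimension $k$.
Such an $h$ is given by a non-degenerate alternating form on $(1+h)R$, so by Witt's theorem
all elements of a given type are conjugate.
For $p\ne0$ the map $x\mapsto px^2+(px)^{16}$ has exactly one non-zero root, so $h_p$ has type 4.

\begin{lemma}\label{trace}
An element of type $4$ has trace $-4$ on $U_2$ and trace $0$ on $U_3$.
\end{lemma}

\bew
Choose an isometry $J$ of $K$ with $J^2=-1$.
All inner products in $K$ are even, so $J$ acts on $V_K$ and induces an involution $h$ of $U$.
No pair $\pm v\ne0$ in $K$ is fixed by $J$.
Hence the traces of $h$ on $U_2$ and $U_3$ are those of $J$ on $\Sym^2\C^8$ and on
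$\C^8\otimes\C^8$, namely $-4$ and $0$.

It remains to see that $h$ has type 4.
Let $e\in R$ be the class of $V_K^-$, a singular vector fixed by $h$.
Then $e^\perp$ consists of the modules of untwisted type, and $h$ acts on
$e^\perp/\langle e\rangle=K^\#/K$ as $J$.
On this quotient the image of $1+J$ is totally singular of dimension 4.
The symmetric form $b(r,r')=(r,(1+h)r')$ has rank $\dim(1+h)R\in\{4,5\}$,
and the linear form $b(r,r)=q((1+h)r)$ vanishes on $e^\perp$.

Suppose that this linear form is non-zero. Then it equals $(r,e)$.
It vanishes on the fixed space of $h$, so $e=(1+h)r_0$ for some $r_0$, and $b$ has rank 5.
Now $r_0$ is a characteristic vector of a form of odd rank, so $1=b(r_0,r_0)=q(e)$,
a contradiction.
Thus $(1+h)R$ is totally singular and $b$ is alternating, of rank 4.
\eb

\begin{proposition}\label{inv80}
The dimensions of $X^G_n$ for $n=0,1,2,3$ are $1,0,1,2$.
\end{proposition}

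\bew
By Lemma \ref{Phi} a non-zero element of $M$ has at least 8 non-zero components, or
at least 4 non-zero singular ones.
So $X$ and $U^{\otimes10}$ agree in weights $\le3$.
Since $U_1=0$, for $n=2,3$ the space $X_n$ is a sum of ten copies of $U_n$.
The group $G$ permutes them transitively with stabiliser $H\langle m\rangle$.
Lemma \ref{trace} gives
$$\dim U_2^H=\tfrac1{32}(156-31\cdot4)=1,\qquad \dim U_3^H=\tfrac{1024}{32}=32.$$

Let $A\cong2^{10}$ be the pointwise stabiliser of $0\times F$ in $O(R,q)$.
It contains $H$, and it has 155 elements of type 2 and 868 of type 4.
If the former have trace $\tau\in\Z$ on $U_3$, then
$\dim U_3^A=1+155\tau/1024$ is an integer between 1 and 32. So $\tau=0$.
Therefore $U_3^H$ is the sum of the line $U_3^A=L_{-1}U_2^H$ and of 31 non-trivial characters
of $A/H$.
As $m$ has no non-trivial fixed point on $A$, it permutes the 31 non-trivial characters of $A/H$
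regularly. Hence it fixes a subspace of dimension 2 in $U_3^H$.
\eb

\begin{proposition}\label{inv56}
The dimensions of $(V_L^{G'})_n$ for $n=0,1,2$ are $1,0,1$.
\end{proposition}

\bew
The adjoint module $B_1$ contains each non-trivial character of
$\langle\xi,\eta\rangle/\langle\zeta\rangle\cong3^2$ once, and $B_2\cong\C\oplus B_1\oplus B_1$.
So the characters of $N$ on the copy of $B_1$ at the block $(z,u)$ are the eight linear forms
$n\mapsto xa_n(z,u)+yb_n(z,u)$ with $(x,y)\ne(0,0)$. They are non-zero.

We claim that different blocks share no such form.
The support of the form is $z^{-1}P$, $z^{-1}Q$ or their union, and this determines $z$.
If $(z,u)$ and $(z,u')$ share a form, then $\chi(\lambda(u+u'))$ is constant for
$\lambda\in z^{-1}P$ or for $\lambda\in z^{-1}Q$. In both cases $u+u'\in\{0,z\}$.

So $N$ has no invariants of weight 1, and its invariants of weight 2 are spanned by the
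28 conformal vectors of the factors. These are permuted transitively by $T$.
\eb

\section{The twisted sectors.}\label{Tw}

\subsection{Proof of Theorem \ref{main} (a).}\label{Tw80}

\begin{lemma}\label{E8}
Let $1\ne k\in H\langle m\rangle$ and let $\hat k$ be any lift to $E$.
If $k\in H$, then $\hat k$ centralises $Z$, $1\ne\hat k^2\in Z$, and $\rho(\hat k)=\frac38$.
Otherwise $\hat k$ has order $31$ and $\rho(\hat k)=\frac{10}{31}$.
\end{lemma}

\bew
An automorphism of finite order of $E$ is conjugate to $\exp(2\pi iv)$ with $v$ in the fundamental
alcove, and then $\rho=\frac12(v,v)$. We list classes by their Kac coordinates
\cite[Chapter 8]{Kac}.

Let $k\in H$. It fixes $0\times F$ pointwise, so its 32 lifts centralise $Z$ and have the same
square, which lies in $Z$.
The average of their traces on $E_n$ is the trace of $k$ on $U_n$.
Both classes of involutions have trace 28 on $E_2$, so by Lemma \ref{trace} the square is
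non-trivial. It has $\rho=\frac12$.
There are three classes of elements of order 4 with such a square.
The vector $4v$ has norm $4$, $8$ or $12$, and the trace on $E_1$ is $64$, $8$ or $0$, respectively.
Since $U_1=0$, all lifts lie in the last class, and $\rho=\frac{12}{32}$.

Otherwise $k$ has order 31 and no non-trivial fixed point on $Z$, so $\hat k$ has order 31.
It permutes the 31 summands $U(0,y)_1$ of $E_1$ regularly, so its fixed space in $E_1$ has
dimension 8.
Thus all its Kac coordinates are positive. The Coxeter number is 30, so $31v$ is
the Weyl vector, which has norm 620.
\eb

\begin{proposition}\label{heavy}
For $g\in G\setminus\{1,t\}$ all weights of $X(g)$ exceed $3$.
The anomaly is trivial on $\langle m\rangle$ and on $\langle\sigma\rangle$.
\end{proposition}

\bew
Apply Theorem \ref{orb} (a) to the preimage of $\langle g\rangle$ in $\Gamma$ acting on
$E^{\otimes10}$, and to $\langle g\rangle$ acting on $X_0$. Both have the same fixed VOA.
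It follows that every weight of $X(g)$ is a weight of $E^{\otimes10}(\tilde g)$ for some
$\tilde g\in\Gamma$ over $g$.
Lemma \ref{E8} and Remark \ref{facts} (b) give the following bounds, where$k\in H\langle m\rangle$ has order 31 and $1\ne h\in H$.
$$\begin{array}{|c|c|c|c|c|c|}\hline
g&h&k&th&tk&\notin\langle H,m,t\rangle\\\hline
\rho(\tilde g)\ge&15/4&100/31&7/2&5/2+25/31&16/5\\\hline
\end{array}$$
In the last column all cycles of $g$ on the ten factors have length 5 or 10.
For $g=th$ the square of $\tilde g$ acts on the $j$-th pair of factors as $s+\mu d_j\in Z$,
where $s=\hat h^2\ne0$ and $\mu\in F$.
This vanishes for at most one $j$, so $\rho(\tilde g)\ge\frac52+4\cdot\frac14$.

The same description shows that the weights of $X(m)$ lie in $\frac1{31}\Z$.
For $g=\sigma$ we have $\tilde g^5\in\Phi$, so the weights of $X(\sigma)$ lie in
$\frac1{10}\Z\cap\frac1{25}\Z=\frac15\Z$.
\eb

\begin{proposition}\label{swap}
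The weights of $X(t)$ lie in $\frac52+\frac12\Z_{\ge0}$, and $X(t)_3=0$.
\end{proposition}

\bew
The irreducible $t$-twisted $U^{\otimes10}$-modules are indexed by $r\in R^5$.
Their weights are $\frac52+\frac h2$, where $h$ runs through the weights of $U(r)$.
Fusion with the simple current $U(s)$, $s\in R^{10}$, adds $\pi(s)=(s_{j,0}+s_{j,1})_j$
to the index \cite{DLXY}.
So the indices that occur in $X(t)$ form a coset of $\pi(M)$.
This coset is stable under $m$, because $m$ commutes with $t$.
Since $m$ has no non-trivial fixed point on $R^5/\pi(M)$, the coset is $\pi(M)$ itself.

With $d=(d_j)\in F^5$ we have
$\pi(M)\subseteq\langle d\rangle\times\langle1,d\rangle^\perp$.
This space is totally singular, so all $h$ are integers.
Its two factors have minimum distance 5 and 3, and $U_1=0$. So $h=1$ does not occur.
\eb

By Remark \ref{facts} (a) the anomaly on the Sylow 2-subgroup $H\times\langle t\rangle$ is a
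polynomial function of degree $\le3$.
It is invariant under $m$, hence constant on $H\setminus\{1\}$ and on $tH\setminus\{t\}$.
A polynomial of degree less than 5 sums to zero over $\F_2^5$, so the function is constant on $H$
and on $tH$.
It vanishes at $1$, and at $t$ by Proposition \ref{swap}.
Together with Proposition \ref{heavy} this shows that the anomaly of $G$ is trivial.

So $W=X/G$ exists. No twisted sector has a vector of integral weight $\le3$, and
Proposition \ref{inv80} gives the asserted dimensions. \eb

\subsection{Proof of Theorem \ref{main} (b).}\label{Tw56}

For $n\in N$ let $|n|$ be the number of blocks at which $(a_n,b_n)\ne(0,0)$.

\begin{lemma}\label{weight}
If $n\ne0$, then $|n|\ge20$.
\end{lemma}

\bew
Let $S\subseteq\F_8^*$ be the support of $n$ and $s=|S|$.
Call $(|zS\cap P|,|zS\cap Q|)$ the {\sf pattern} of the direction $z$.
Its entries add up to $s-1$ for $s$ directions, and to $s$ for the others.
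If the first entry is $0,1,2,3$, then $a_n$ vanishes on $4,0,2,1$ of the blocks of direction $z$.
The same holds for the second entry and $b_n$.
We show that there are at most 8 common zeros.
\begin{itemize}
\item[$s=1$:] Only the single pattern $(0,0)$ contributes, with 4 zeros.
\item[$s=2$:] Only $(2,0)$ and $(0,2)$ contribute. Each occurs once, which gives 4 zeros.
\item[$s=3$:] The patterns $(2,0)$ and $(0,2)$ occur at most three times together,
and $(3,0)$ and $(0,3)$ at most once each.
\item[$s=4$:] Among the patterns of sum 3 only $(3,0)$ and $(0,3)$ contribute.
Each occurs at most once, since two translates of a difference set cover five points.
The other three directions give at most 6 zeros.
\item[$s=5$:] Two directions have pattern $(3,2)$ or $(2,3)$ and give at most 2 zeros together.
The sum of $\binom x2+\binom y2$ over all seven patterns $(x,y)$ is $2\binom52$.
So three of the other five patterns are $(2,2)$, and two contain an entry 1.
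\item[$s\ge6$:] Every pattern contains an entry 3, so there are at most 7 zeros. \eb
\end{itemize}

A matrix $D(a,b)\ne1$ is conjugate to $\eta$, so it acts on $B$ as a conjugate of
$\exp(2\pi iv/3)$ for a root $v$.
The squared distance of $v/3$ from $A_2^\#$ is $\frac29$, attained at the origin. Hence
$$\rho(n)=|n|/9>2\qquad\mbox{for }0\ne n\in N.$$

The elements of $G'$ outside $N$ are of three kinds.

(i) Those with image of order 7 in $T$ permute the factors in four cycles of length 7.
By Remark \ref{facts} (b) they have $\rho\ge\frac{16}7$.
The weights of $B$-modules lie in $\frac13\Z$. So for an element of order 7 the weights lie in
$\frac1{21}\Z\cap\frac1{49}\Z=\frac17\Z$, and the anomaly is trivial on the Sylow 7-subgroup.

(ii) The involutions form one class. The translation $\tau$ by $z$ interchanges 12 pairs of factors,
and it acts as $\theta$ on the four factors of direction $z$.
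The unique irreducible $\theta$-twisted $B$-module has lowest weight $\frac18$.
So $\rho(\tau)\ge\frac{12}8+\frac48=2$, and the weights lie in $\frac16\Z\cap\frac14\Z=\frac12\Z$.
By Remark \ref{facts} (a) the anomaly is trivial on the Sylow 2-subgroup.

(iii) The remaining elements are conjugate to $\tau n$, where $n\ne0$ lies in the fixed space
$N^\tau$. By Lemma \ref{weight} the square is non-trivial on at least 8 of the 12 pairs.
On the four other factors $\tau n$ is an outer automorphism, and its twisted modules
have weights $\ge\frac1{16}$ (see \cite{BK}).
So $\rho(\tau n)\ge\frac{12}8+\frac8{18}+\frac4{16}>2$.

\begin{lemma}
The anomaly is trivial on $N$.
\end{lemma}

\bew
The group $H^3(N,\C^*)$ is an extension of $\Lambda^3N^*$ by the space $\Sym^2N^*$ of quadratic
forms, and $-1\in\mathrm{GL}(N)$ acts on these as $-1$ and $1$.
The negative of a transposition matrix lies in $\SU(3)$, and a suitable one inverts every $D(a,b)$.
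So $-1$ is induced by an automorphism of $V_L$, and the anomaly is a quadratic form.
Its value at $n$ is its restriction to $\langle n\rangle$.
Being $T$-invariant, it is a multiple of $\sum n_\lambda^2$.
A basis vector $n$ has $|n|=24$, so $\rho(n)\in\frac13\Z$ and the form vanishes.
\eb

So $W'=V_L/G'$ exists.
The only twisted sector that can contribute in weight $\le2$ is that of $\tau$, in weight 2.
The theorem now follows from Proposition \ref{inv56} and the next statement.

\begin{proposition}
The fixed space of $C_{G'}(\tau)$ in $V_L(\tau)_2$ has dimension at most $2$.
\end{proposition}

\bew
Assume that $V_L(\tau)_2\ne0$.
The automorphism $\tau$ lifts an involution of $L$ whose $(-1)$-eigenlattice $L_-$ has rank 32.
By \cite{BK} the space $V_L(\tau)_2$ has dimension $[L_-:(1-\tau)L]^{1/2}$.
This index is a power of 2, so it can be computed in the sublattice $A_2^{28}$, where it is $2^8$.
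Thus $V_L(\tau)_2=(\C^2)^{\otimes4}$, with one factor for each block of direction $z$.
The fixed group $\SO(3)$ of $\theta$ acts projectively on $\C^2$ by the spin representation.

The space $N^\tau$ consists of the $n$ supported on $z^{-1}P$.
On the four blocks of direction $z$ such an $n$ has components $\xi^{x_1},\ldots,\xi^{x_4}$,
where $(x_1,\ldots,x_4)$ runs through all vectors of sum 0.
So the characters of $N^\tau$ on $V_L(\tau)_2$ are
$$\psi\cdot\zeta^{\pm x_1\pm x_2\pm x_3\pm x_4}$$
for some character $\psi$.
Their product $\psi^{16}=\psi$ is invariant under all translations, so $\psi=1$.
The trivial character then occurs only for the two constant choices of signs.
\eb

\end{document}
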